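\documentclass[pra,amsfonts,amsmath,amssymb]{revtex4}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Exact decay law for the Loschmidt echo of a Tonks-Girardeau gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Loschmidt echo of $N$ Tonks-Girardeau bosons released into a wider box and perturbed by a static random potential. We obtain the large-$N$ decay rate of the noise-averaged echo in closed form, at any fixed time and any fixed noise strength. For white noise and a box of doubled width the echo is $\exp\{-N[1-s/(e^s-1)]+o(N)\}$, where $s=\ve^2t^2$ and $\ve$ is the noise amplitude. The Gaussian decay reported earlier is the first term of this law, and the rate per particle saturates at long times. The proof uses the full dynamics and covers every expansion ratio and colored noise. We also prove that single realizations of the noise decay as a Gaussian with an explicit exponent at short times, and that this self-averaging is lost when $s$ is of order one.
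\end{abstract}

\maketitle

\section{Introduction}

How well the evolution of an isolated many-body system can be undone is a question that goes back to Loschmidt's objection to Boltzmann. Peres \cite{Peres} gave it a quantitative form in quantum mechanics. A state $\Psi$ is propagated forward with a Hamiltonian $H$ and backward with a perturbed Hamiltonian $H'$, and it is recovered with probability
\begin{equation}
F(t)=|\langle\Psi|e^{iH't}e^{-iHt}|\Psi\rangle|^2 ,
\end{equation}
known as the {\em Loschmidt echo} or {\em fidelity}. Its Gaussian, golden-rule and Lyapunov decay regimes \cite{Regimes} are reviewed in Ref.~\cite{Gorin}.

The Tonks-Girardeau (TG) gas of impenetrable bosons in one dimension is a natural many-body test case. It is solvable by a mapping to free fermions \cite{Girardeau}, and it has been realized with ultracold atoms \cite{Exp}. Lelas, \v{S}eva and Buljan \cite{LSB} studied its echo after a sudden doubling of the container, with a static noise potential of amplitude $\ve$ as the perturbation. Their simulations, with up to $70$ particles, gave $F=\exp(-\lambda t^2)$ with $\lambda\propto N\ve^2$. They explained the Gaussian shape by keeping only the first-order level shifts (the Peres approximation) and expanding to second order in $t$. The proportionality to $N$ was read off from the numerics.

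Later large-$N$ results for expanding gases concern mainly the overlap with the initial state in the absence of noise \cite{delCampo,KLM,Vicari}. Averages over random perturbations have been computed in linear response for two-body random ensembles \cite{Pizorn}, and for overlaps of evolution operators in the Luttinger-liquid description \cite{Zhou}. We know of no earlier determination of the echo of Ref.~\cite{LSB} beyond the Gaussian term, and of no proof that the Peres approximation applies to it at large $N$. The difficulty is that $F$ is exponentially small in $N$, so additive error bounds say nothing about it.

In this paper we determine the decay rate of the averaged echo exactly. We first show that, in the Peres approximation, the averaged echo is the norm of a Gutzwiller wave function \cite{Gutzwiller} whose lattice sites are the energy levels of the box. We evaluate this norm by building on the solution of the one-dimensional Gutzwiller problem by Metzner and Vollhardt \cite{MV,KV}. We then prove that the exact dynamics changes the average only by a factor $e^{o(N)}$, for noise of any fixed strength. Finally we treat single realizations of the noise.

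\section{The physical system and the noise model}

We use the protocol of Ref.~\cite{LSB}, with hard walls in place of its steep smooth walls and with Gaussian noise. Units are such that $\hbar=2m=1$ and the final box is $[0,\pi]$. The single-particle Hamiltonian $h=-\partial_x^2$ has eigenfunctions $\phi_n=\sqrt{2/\pi}\,\sin nx$ and eigenvalues $n^2$, $n\geq1$.

The gas starts in the ground state of the concentric box $I=[x_0,\pi-x_0]$ of width $\kappa\pi$, where $0<\kappa<1$. The doubling of Ref.~\cite{LSB} is $\kappa=1/2$. The occupied orbitals vanish outside $I$, and on $I$ they are
\begin{equation}
\psi_j(x)=\sqrt{2/\kappa\pi}\,\sin[j(x-x_0)/\kappa],\qquad j=1,\ldots,N .
\end{equation}
The Fermi momentum is $k_F=N/\kappa$.

The perturbed Hamiltonian is $h'=h+V$, with
\begin{equation}
V(x)=2\sum_{j\geq1}v_j\cos jx,\qquad v_j=\ve\,\sigma_jg_j,\qquad \sigma_j=\sigma(j/2k_F).
\label{noise}
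\end{equation}
The $g_j$ are independent standard Gaussian variables, and $\langle\cdot\rangle$ is the average over them. The spectral profile $\sigma:[0,\infty)\to[0,1]$ is a fixed function, Riemann integrable on $[0,1]$, with $\int_0^1\sigma^2>0$. The choice $\sigma=1$ is white noise with correlator $2\pi\ve^2\delta(x-x')$ and with its spatial mean removed. Setting $v_0=0$, we have
\begin{equation}
V_{nm}=\langle\phi_n|V|\phi_m\rangle=v_{|n-m|}-v_{n+m}.
\end{equation}
Almost surely $\sum_jv_j^2/j^2<\infty$, so $V$ is the derivative of an $L^2$ function. For such potentials $h'$ is defined as a form sum, and it is the norm-resolvent limit of the operators obtained by truncating the series (\ref{noise}) \cite{SS}.

The sign factor of the Fermi-Bose mapping cancels in overlaps. Hence \cite{LSB}
\begin{equation}
F=|\det\bP|^2,\qquad P_{ij}=\langle\psi_i|U|\psi_j\rangle,\qquad U=e^{ih't}e^{-iht}.
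\end{equation}
The Peres approximation replaces $U$ by the diagonal operator
\begin{equation}
U_0\phi_n=e^{i\omega_nt}\phi_n,\qquad \omega_n=V_{nn}=-v_{2n}.
\end{equation}
We denote the corresponding matrix and echo by $\bP_0$ and $F_0$.

Let $\Pi$ be the projection on the span of the $\psi_j$, and $Q_k$ the projection on the levels $n\leq k$. We put $M=\lfloor k_F\rfloor$ and $L=\ln N$. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Throughout, $N$ is large and
\begin{equation}
0<\ve\leq\ve_0,\qquad 0\leq\ve t\leq\tau_0 ,
\label{range}
\end{equation}
where $\ve_0$ and $\tau_0$ are arbitrary fixed numbers, which need not be small. Constants $C$ depend only on $\kappa$, $\ve_0$ and $\tau_0$.

\section{Averaged Loschmidt echo of a Tonks-Girardeau gas}
\label{secmain}

Let $\nu=\min(\kappa,1-\kappa)$, and define
\begin{equation}
f_\kappa(s)=-\frac1\kappa\int_0^{\nu}\ln\left[e^{-s}+2y\,(1-e^{-s})\right]dy .
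\label{f}
\end{equation}
Our main result concerns the exact echo $F$.

\medskip\noindent{\bf Theorem 1.} {\em As $N\to\infty$, uniformly in the range (\ref{range}),
\begin{equation}
\ln\langle F(t)\rangle=-N\int_0^1f_\kappa\big(\ve^2t^2\sigma(u)^2\big)\,du+o(N).
\label{main}
\end{equation}
In particular, for white noise and a box of doubled width,}
\begin{equation}
\lim_{N\to\infty}\frac1N\ln\langle F(t)\rangle=-1+\frac{s}{e^s-1},\qquad s=\ve^2t^2 .
\label{half}
\end{equation}

In laboratory units $s=Dt^2/(2\hbar^2\ell)$, where $D\,\delta(X-X')$ is the noise correlator and $\ell$ is the final width. For small $s$ we have $f_\kappa(s)=(1-\kappa)s+O(s^2)$, and $f_{1/2}(s)=s/2-s^2/12+O(s^4)$. The first term is a Gaussian decay with exponent
\begin{equation}
\lambda=(1-\kappa)\,N\ve^2\int_0^1\sigma(u)^2\,du .
\label{lambda}
\end{equation}
The Gaussian does not persist. As $s\to\infty$, $f_\kappa$ increases to the finite limit $(\nu/\kappa)(1-\ln2\nu)$, which equals $1$ for $\kappa=1/2$. After doubling, the averaged echo therefore stays above $e^{-N-o(N)}$ at every fixed time.

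The second result describes single realizations.

\medskip\noindent{\bf Theorem 2.} {\em (a) Let $\ve\leq\ve_0$ and $\ve t\leq N^{-\delta}$ for some fixed $\delta>0$. Then
\begin{equation}
\ln F(t)=-[1+o(1)]\,\lambda t^2+o(1),
\end{equation}
where the $o(1)$ terms tend to zero in probability.

(b) For white noise and fixed $\ve,t>0$ there is $c>0$ such that $F(t)\leq e^{-cN}\langle F(t)\rangle$ with probability tending to one.}

\medskip
Part (a) includes the whole window $\ve t\sim N^{-1/2}$ in which the echo is of order one. It proves, for the present model, both the Gaussian law and the self-averaging observed in Ref.~\cite{LSB}.

In the rest of this section we derive Eq.~(\ref{main}) for $F_0$. Section~\ref{secexact} passes from $F_0$ to $F$, and Sec.~\ref{secsingle} proves Theorem 2.

\subsection{The averaged echo as a Gutzwiller norm}

We use the following standard facts on determinantal processes \cite{DPP}. A Hermitian trace-class matrix $0\leq K\leq1$ defines a random finite set $S$ of indices with $\mathrm{Prob}(T\subset S)=\det K_T$, where $K_T$ is the principal submatrix. Its expectation $\E$ satisfies $\E\prod_{n\in S}(1+a_n)=\det(1+aK)$ for every bounded diagonal matrix $a$. If $K$ is a projection of rank $N$, then $|S|=N$. Diagonal blocks of a block-diagonal $K$ give independent sets. On a finite index set, the complement of $S$ has kernel $1-K$.

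Let $\alpha(S)=\det[\langle\phi_n|\psi_j\rangle]_{n\in S,\,j\leq N}$ for $|S|=N$. These numbers are real, and $\alpha(S)^2=\det\Pi_S$. The Cauchy-Binet formula gives
\begin{equation}
\det\bP_0=\sum_S\alpha(S)^2e^{it\omega(S)},\qquad \omega(S)=\sum_{n\in S}\omega_n .
\label{CB}
\end{equation}
The $\omega_n$ are independent and Gaussian. With $\triangle$ denoting the symmetric difference,
\begin{equation}
\langle e^{it[\omega(S)-\omega(S')]}\rangle=q(S,S'):=\prod_{n\in S\triangle S'}q_n,\qquad q_n=e^{-\ve^2t^2\sigma_{2n}^2/2}.
\end{equation}
All $q_n$ lie in $[q_*,1]$, where $q_*=e^{-\tau_0^2/2}$. Define $Z(K)=\E\,q(S,S')$ for two independent sets $S,S'$ with kernel $K$. Then
\begin{equation}
\langle F_0\rangle=Z(\Pi)\geq q_*^{2N}.
\label{Z}
\end{equation}

If $S$ and $S'$ are read as the sites occupied by spin-up and spin-down electrons, $Z$ is the squared norm of a Gutzwiller wave function that favors double occupancy. The same two-replica weight appears in the theory of dephased fermions \cite{Deph}.

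\subsection{A Fermi sea on a ring}

\noindent{\bf Lemma 1.} {\em Let $K$ project on $r$ consecutive plane waves on a ring of $R$ sites, and let all $q_n^2$ equal $e^{-s}$. Then}
\begin{equation}
Z(K)=\prod_{j=1}^{\min(r,R-r)}\left[e^{-s}+\frac{2j-1}{R}\,(1-e^{-s})\right].
\label{ring}
\end{equation}

We do not claim this lemma as new. Its limit $R\to\infty$ is the integrated form of the double occupancy found in Refs.~\cite{MV,KV}, and its limit $s\to\infty$ is Gaudin's lattice Coulomb sum \cite{Gaudin}. The proof below is a finite-size version of the idea of Ref.~\cite{MV}, which is to combine the absence of umklapp terms with particle-hole symmetry.

\medskip\noindent{\em Proof.} Taking complements does not change $S\triangle S'$, so it suffices to treat $r\leq R/2$. We work in the slightly larger range $R\geq2r-1$. Expanding $\zeta^{|S\cap S'|}=\sum_{T\subset S\cap S'}(\zeta-1)^{|T|}$ gives
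\begin{equation}
\E\,\zeta^{|S\cap S'|}=\sum_{k=0}^r\frac{(\zeta-1)^k}{k!\,R^{2k}}\sum_{\vartheta_1,\ldots,\vartheta_k}
\left(\det\Big[\sum_{p=0}^{r-1}e^{ip(\vartheta_a-\vartheta_b)}\Big]_{a,b\leq k}\right)^2,
\end{equation}
where each $\vartheta_a$ runs over the $R$ multiples of $2\pi/R$. The squared determinant is a trigonometric polynomial of degree at most $2r-2<R$ in each variable. Each sum therefore equals $R\int_0^{2\pi}d\vartheta_a/2\pi$. It follows that
\begin{equation}
\E\,\zeta^{|S\cap S'|}=p_r\big((\zeta-1)/R\big)
\end{equation}
for a polynomial $p_r$ that does not depend on $R$.

Now choose $R=2r-1$. The complements $S^c$ and $S'^c$ are Fermi seas of $r-1$ particles, and $|S\cap S'|=1+|S^c\cap S'^c|$. Hence $p_r(z)=[1+(2r-1)z]\,p_{r-1}(z)$. Since $p_0=1$,
\begin{equation}
p_r(z)=\prod_{j=1}^r[1+(2j-1)z].
\end{equation}
Finally $|S\triangle S'|=2r-2|S\cap S'|$, so $Z=e^{-rs}p_r\big((e^s-1)/R\big)$. $\square$

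\subsection{From the box to the ring}

Although $Z$ is exponentially small, its logarithm is stable under changes of the kernel.

\medskip\noindent{\bf Lemma 2.} {\em For any two kernels, $|\ln Z(K)-\ln Z(K')|\leq C\|K-K'\|_1$.}

\medskip\noindent{\em Proof.} Fix $S'$. The average of $q(S,S')$ over $S$ is $\det(1+aK)\prod_{n\in S'}q_n$, where $a_n=q_n^{-1}-1$ for $n\in S'$ and $a_n=q_n-1$ otherwise. We have $\|a\|\leq1/q_*$ and $1+K^{1/2}aK^{1/2}\geq q_*$. Thus
\begin{equation}
(1+aK)^{-1}=1-aK^{1/2}(1+K^{1/2}aK^{1/2})^{-1}K^{1/2}
\end{equation}
has norm at most $2/q_*^2$. This holds for every kernel $K_y=K+y(K'-K)$, $0\leq y\leq 1$, so
\begin{equation}
\Big|\frac{d}{dy}\ln\det(1+aK_y)\Big|=\big|\Tr(1+aK_y)^{-1}a(K'-K)\big|\leq2q_*^{-3}\|K-K'\|_1 .
\end{equation}
The bound is uniform in $S'$. Change first the kernel of $S$, and then that of $S'$. $\square$

\medskip
We now approximate $\Pi$ in trace norm by a direct sum of ring kernels. Direct integration gives $|\langle\phi_n|\psi_j\rangle|\leq C/|n-j/\kappa|$. Hence $\|(1-Q_M)\psi_j\|^2\leq C/(N-j)$ for $j<N$, and
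\begin{equation}
\|(1-Q_M)\Pi\|_2^2\leq CL .
\label{tail}
\end{equation}
Since $\Pi$ has rank $N$, this implies $\|\Pi-Q_M\Pi Q_M\|_1\leq C\sqrt{NL}$.

Let $\chi$ be multiplication by the indicator function of $I$. Its matrix elements are $\chi_{nm}=c_{n-m}-c_{n+m}$, where
\begin{equation}
c_0=\kappa,\qquad c_{2d}=(-1)^d\,\frac{\sin\pi\kappa d}{\pi d},\qquad c_{2d+1}=0 .
\end{equation}
The orbitals are supported in $I$, so $\chi-\Pi\geq0$. Both $Q_M\chi Q_M$ and $Q_M\Pi Q_M$ have trace $N+O(L)$. Therefore
\begin{equation}
\|Q_M(\chi-\Pi)Q_M\|_1\leq CL .
\label{chi}
\end{equation}

Put $R=\lfloor\sqrt N\rfloor$ and $r=\lfloor\kappa R\rfloor$. Divide the even levels $n\leq M$, and separately the odd ones, into blocks of $R$ consecutive members. Fewer than $2R$ levels are left over. Define
\begin{equation}
K_{nm}=(-1)^d\,\frac{\sin(\pi rd/R)}{R\sin(\pi d/R)},\qquad d=\frac{n-m}2,
\end{equation}
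if $n$ and $m$ lie in the same block, and $K_{nm}=0$ otherwise. Each block is the kernel of Lemma 1 conjugated by diagonal phases, which do not affect principal minors.

There are four contributions to $\|Q_M\chi Q_M-K\|_2^2$.
\begin{itemize}
\item The terms $c_{n+m}$ give $O(L)$.
\item The leftover rows and columns give $O(R)$.
\item The entries $c_{n-m}$ joining a block to its exterior give $O(\ln R)$ per block.
\item Inside a block, $|c_{2d}-K_{nm}|$ is $O(1/R)$ for $|d|\leq R/2$ and $O(1/(R-|d|))$ otherwise. There are $R-|d|$ entries for each $d$, so these also give $O(\ln R)$ per block.
\end{itemize}
The total is $O(\sqrt N L)$. The difference has rank at most $M$, so its trace norm is $O(N^{3/4}\sqrt L)$. Together with (\ref{tail}) and (\ref{chi}) this gives $\|\Pi-K\|_1=o(N)$. By Lemma 2, $\ln Z(\Pi)=\ln Z(K)+o(N)$.

Next replace the $q_n$ in each block by one of their values there. Replacing $q_n$ by $q_n'$ changes $\ln Z$ by at most $\sum_n|\ln(q_n/q_n')|$, which is $o(N)$ because $\sigma^2$ is Riemann integrable. Now $Z(K)$ is a product of expressions (\ref{ring}). The logarithm of (\ref{ring}) is a Riemann sum for (\ref{f}) and equals $-R\,[\kappa f_\kappa(s)+o(1)]$, uniformly for $s\leq\tau_0^2$. Summing over the blocks and using $\kappa k_F=N$, we obtain
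\begin{equation}
\ln\langle F_0\rangle=\ln Z(\Pi)=-N\int_0^1f_\kappa\big(\ve^2t^2\sigma(u)^2\big)\,du+o(N).
\label{peres}
\end{equation}

\section{Fidelity beyond the Peres approximation}
\label{secexact}

To prove Theorem 1 it remains to show that $\ln\langle F\rangle=\ln Z(\Pi)+o(N)$. There are two obstacles. The matrix $\bP_0$ may be almost singular, and the average may be carried by exponentially rare realizations. We first control the small singular values of $\bP_0$. We then bound $U-U_0$ deterministically, in a form that also covers rare realizations.

\subsection{Minors of the overlap matrix}

Write $\mathrm{adj}\,\bP_0$ for the adjugate matrix, which equals $(\det\bP_0)\bP_0^{-1}$ when $\bP_0$ is invertible.

\medskip\noindent{\bf Lemma 3.} {\em For any sequence $\sigma_j\in[0,1]$, any $j\geq1$ and any $\eta,x>0$,}
\begin{align}
\langle\det(\eta+\bP_0^\dag\bP_0)\rangle&\leq e^{CN\sqrt\eta}\,Z(\Pi),\label{m1}\\
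\langle\|\mathrm{adj}\,\bP_0\|_2^2\rangle&\leq q_*^{-2}N\,Z(\Pi),\label{m2}\\
\langle F_0\,\mathbf{1}_{|g_j|>x}\rangle&\leq Ce^{-x^2/4}\,Z(\Pi).\label{m3}
\end{align}

The proof of (\ref{m2}) exchanges a particle between the two replicas. A related replica exchange is used for dephased fermions in Ref.~\cite{Deph}.

\medskip\noindent{\em Proof of (\ref{m1}).} Let $\mathcal A$ and $\mathcal B$ be sets of $N-k$ orbitals. Define $\alpha_{\mathcal A}$ and $\Pi_{\mathcal A}$ as before, using only the orbitals in $\mathcal A$. The minor of $\bP_0$ with rows $\mathcal A$ and columns $\mathcal B$ is $\sum_S\alpha_{\mathcal A}(S)\alpha_{\mathcal B}(S)e^{it\omega(S)}$. Its mean squared modulus is
\begin{equation}
\sum_{S,S'}q(S,S')\,\alpha_{\mathcal A}(S)\alpha_{\mathcal A}(S')\,\alpha_{\mathcal B}(S)\alpha_{\mathcal B}(S')
\leq\frac{Z(\Pi_{\mathcal A})+Z(\Pi_{\mathcal B})}2\leq e^{Ck}Z(\Pi).
\end{equation}
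The last step is Lemma 2 with $\|\Pi-\Pi_{\mathcal A}\|_1=k$. The coefficient of $\eta^k$ in $\det(\eta+\bP_0^\dag\bP_0)$ is the sum of the squared moduli of these minors. The claim follows from $\sum_k\binom Nk^2(\eta e^C)^k\leq(1+\sqrt{\eta e^C})^{2N}$.

\medskip\noindent{\em Proof of (\ref{m2}).} Let $\mathbf a_n\in\mathbb R^N$ have components $\langle\phi_n|\psi_j\rangle$, so that $\sum_n\mathbf a_n\mathbf a_n^{\top}=1$. For a set $T$ of $N-1$ levels, let $[n,T]$ be the determinant with first row $\mathbf a_n$ and remaining rows $\mathbf a_l$, $l\in T$, in increasing order. By the Cauchy-Binet formula,
\begin{equation}
\mathbf a_n^{\top}(\mathrm{adj}\,\bP_0)\,\mathbf a_m=\sum_T[n,T][m,T]\,e^{it\omega(T)} .
\end{equation}
The left side of (\ref{m2}) is therefore $\sum_{n,m}W_{nm}$, where
\begin{equation}
W_{nm}=\sum_{T,T'}q(T,T')\,[n,T][m,T][n,T'][m,T']
\end{equation}
is a mean squared modulus, and so $W_{nm}\geq0$. The fourfold sum converges absolutely by the Cauchy-Schwarz inequality.

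Nonzero terms have $n,m\notin T\cup T'$. Put $S=T\cup\{n\}$ and $S'=T'\cup\{m\}$. Then $q(S,S')$ equals $q(T,T')$ if $n=m$, and $q_nq_m\,q(T,T')$ otherwise. Hence
\begin{equation}
\sum_nW_{nn}+\sum_{n\neq m}q_nq_mW_{nm}
=\sum_{S,S'}q(S,S')\sum_{n\in S}\sum_{m\in S'}[n,S\!\setminus\! n]\,[m,S\!\setminus\! n]\,[n,S'\!\setminus\! m]\,[m,S'\!\setminus\! m].
\label{sumrule}
\end{equation}
Cramer's rule gives
\begin{equation}
\sum_{m\in S'}[n,S'\!\setminus\! m]\,[m,S'\!\setminus\! m]\,\mathbf a_m=\alpha(S')^2\,\mathbf a_n ,
\end{equation}
where both sides vanish if $\alpha(S')=0$. Since $[m,S\!\setminus\! n]$ is linear in $\mathbf a_m$, the inner double sum in (\ref{sumrule}) is $N\alpha(S)^2\alpha(S')^2$. Thus (\ref{sumrule}) equals $NZ(\Pi)$, and (\ref{m2}) follows from $W_{nm}\geq0$.

\medskip\noindent{\em Proof of (\ref{m3}).} For odd $j$, $F_0$ does not depend on $g_j$. For $j=2n$, fix all other variables and put $\gamma=\ve t\sigma_j$. By (\ref{CB}), $\det\bP_0=B_0+B_1(e^{-i\gamma g_j}-q_n)$ with $B_0$ and $B_1$ independent of $g_j$. The conditional mean of $F_0$ is $|B_0|^2+|B_1|^2(1-e^{-\gamma^2})$. Since $|e^{-i\gamma g_j}-q_n|\leq\gamma|g_j|+\gamma^2/2$ and $\gamma\leq\tau_0$, the echo $F_0$ is at most $C(1+g_j^2)$ times its conditional mean. Integration over $|g_j|>x$ gives the claim. $\square$

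\subsection{Single-particle dynamics}

The weights $w_j=(1+j/N^2)^{1/4}$ allow for the slow growth of the Fourier coefficients of white noise.

\medskip\noindent{\bf Lemma 4.} {\em There is an absolute constant $c_0>0$ with the following property. Suppose $|v_j|\leq b\,w_j$ for all $j$, and let $1\leq J\leq N$ be an integer.

(a) If $bL\leq c_0J$, then for $J<n\leq N^2$
\begin{equation}
\|(U-U_0)\phi_n\|\leq\frac{Cb}n+t|\mu_n|+\frac{Ctb^3L^2}{n^2},\qquad
\mu_n=\sum_{l\neq n}\frac{V_{nl}^2}{n^2-l^2},
\label{dyn1}
\end{equation}
and $|\mu_n|\leq Cb^2L/n$.

(b) Let $\tilde U_0$ be $U_0$ with $v_1,\ldots,v_{2J}$ set to zero. If $(b+b^2)L\leq c_0J$, then}
\begin{equation}
\|(U-\tilde U_0)Q_{N^2}\|\leq2t\sum_{j\leq2J}|v_j|+C\,(b+b^2+tb^2)\,\frac LJ .
\label{dyn2}
\end{equation}

\noindent{\em Proof.} Truncating (\ref{noise}) preserves the hypotheses, and the truncated evolutions converge strongly. We may therefore assume that $V$ is a finite sum. Let $n\leq N^2$. Since $w_{m+l}\leq w_mw_l$, we have $|V_{ml}|\leq2bw_mw_l$ and $|V_{mn}|\leq3bw_m$. Splitting the sums at $l=2n$ gives
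\begin{equation}
\sum_{l\neq n}\frac{w_l^2}{|n^2-l^2|}\leq\frac{C\ln2n}n,\qquad
\sum_{l>J,\,l\neq n}\frac{w_l^2}{|n^2-l^2|}\leq\frac{CL}J,\qquad
\sum_{l\neq n}\frac{w_l^2}{(n^2-l^2)^2}\leq\frac C{n^2}.
\label{sums}
\end{equation}
The first of these proves the bound on $\mu_n$.

We use the Brillouin-Wigner form of the eigenvalue problem. Suppose that a real sequence $\xi_m=O(w_m)$ solves
\begin{equation}
\xi_m=\Phi_m(\xi):=V_{mn}+\sum_{l\neq n}\frac{V_{ml}\,\xi_l}{n^2-l^2+\xi_n}.
\label{BW}
\end{equation}
Then $\phi_n+y_n$ is an eigenvector of $h'$ with eigenvalue $n^2+z_n$, where
\begin{equation}
z_n=\xi_n,\qquad y_n=\sum_{l\neq n}\frac{\xi_l\,\phi_l}{n^2-l^2+z_n}.
\end{equation}
Consequently
\begin{equation}
(U-U_0)\phi_n=(e^{iz_nt}-e^{i\omega_nt})\phi_n+e^{iz_nt}y_n-e^{-in^2t}e^{ih't}y_n .
\label{diff}
\end{equation}

(a) Consider the set of sequences with $|\xi_m|\leq4bw_m$. It is convex, and compact in the product topology. On it $|\xi_n|\leq n/2$, so the denominators in (\ref{BW}) have modulus at least $|n^2-l^2|/2$. By (\ref{sums}), $\Phi$ is continuous on this set, and for small $c_0$
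\begin{equation}
|\Phi_m(\xi)-V_{mn}|\leq Cb^2w_mL/n\leq bw_m .
\label{self}
\end{equation}
So $\Phi$ maps the set into itself, and the Schauder-Tychonoff theorem gives a fixed point. It satisfies $\|y_n\|\leq Cb/n$.

In Eq.~(\ref{BW}) with $m=n$, replace $\xi_l$ by $V_{ln}$ using (\ref{self}), and then drop $\xi_n$ from the denominators. By (\ref{sums}) this gives $|z_n-\omega_n-\mu_n|\leq Cb^3L^2/n^2$. Now (\ref{dyn1}) follows from (\ref{diff}).

(b) By Duhamel's formula, removing the modes $j\leq2J$ changes $U$ in norm by at most the first term of (\ref{dyn2}). We may thus assume that they vanish. Then $U_0=\tilde U_0$, and $V_{ml}=0$ whenever $m,l\leq J$.

For $n>J$ we use the fixed point of part (a). For $n\leq J$ we use the smaller set
\begin{equation}
|\xi_m|\leq4b\theta w_m\quad(m\leq J),\qquad |\xi_m|\leq4bw_m\quad(m>J),\qquad \theta=C_1bL/J .
\end{equation}
The constant $C_1$ is chosen first and $c_0$ afterwards, so that $\theta\leq1$ and $|\xi_n|\leq1/2$. For $m\leq J$ only $l>J$ contributes to (\ref{BW}), and
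\begin{equation}
|\Phi_m|\leq Cb^2w_mL/J\leq4b\theta w_m
\end{equation}
if $C_1$ is large. For $m>J$,
\begin{equation}
|\Phi_m-V_{mn}|\leq Cb^2w_m(L/J+\theta)\leq bw_m
\end{equation}
if $c_0$ is small. A fixed point again exists.

For every $n\leq N^2$ we now have $|z_n-\omega_n|\leq Cb^2L/J$. Let $\mathcal Y$ be the matrix with columns $y_n$, $n\leq N^2$. Its entries satisfy $|\mathcal Y_{ln}|\leq8bw_l/|n^2-l^2|$, with an extra factor $\theta$ when $l,n\leq J$. By (\ref{sums}), the absolute sum of each column is at most $C(b+b^2)L/J$. The same estimates with $n$ and $l$ interchanged give this bound for the rows $l\leq2N^2$, where $w_l\leq2$. Each remaining row sums to at most $CbN^2w_l/l^2\leq Cb/N^2$. Schur's test gives $\|\mathcal Y\|\leq C(b+b^2)L/J$. Finally, (\ref{diff}) implies
\begin{equation}
\|(U-U_0)Q_{N^2}\|\leq t\max_{n\leq N^2}|z_n-\omega_n|+2\|\mathcal Y\|,
\end{equation}
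which proves (\ref{dyn2}). $\square$

\medskip
The levels above $N^2$ are controlled by the kinetic energy. Every $\psi$ in the range of $\Pi$ satisfies $\sum_nn^2|\langle\phi_n|\psi\rangle|^2=\|\partial_x\psi\|^2\leq k_F^2\|\psi\|^2$, so
\begin{equation}
\|(1-Q_{N^2})\Pi\|\leq k_F/N^2\leq C/N .
\label{kin}
\end{equation}

\subsection{Upper bound on the averaged echo}

Let $G$ be the event that
\begin{equation}
\sum_{kN<j\leq(k+1)N}g_j^2\leq ANw_{kN}^2\qquad\mbox{for all integers }k\geq0 .
\end{equation}
We have $\langle e^{g_j^2/4}\rangle=\sqrt2$ and $Nw_{kN}^2\geq(N+\sqrt k)/2$. For a large constant $A$, Markov's inequality and (\ref{Z}) therefore give
\begin{equation}
\mathrm{Prob}(G^c)\leq2^{N/2}\sum_{k\geq0}e^{-A(N+\sqrt k)/8}\leq q_*^{2N}\leq Z(\Pi).
\label{bad}
\end{equation}
On $G$, Lemma 4(a) applies with $b=\ve\sqrt{AN}$ and $J=\lfloor N^{2/3}\rfloor$.

With this value of $b$ we need a cancellation in $\mu_n$. Expand $V_{nl}^2$ and collect the terms containing $v_j^2$:
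\begin{equation}
\mu_n=\sum_{j\geq1,\,j\neq2n}\frac{2v_j^2}{4n^2-j^2}-\frac{v_{2n}^2}{8n^2}-\frac{v_n^2}{n^2}
-\sum_{j>n,\,j\neq2n}\frac{2v_jv_{|2n-j|}}{j(2n-j)} .
\end{equation}
Bounding one factor in each product by $bw_j$, we get
\begin{equation}
|\mu_n|\leq Cb\sum_{j\geq1}\frac{w_j|v_j|}{(n+j)(1+|2n-j|)} .
\end{equation}
The sum of the reciprocal denominators over $J<n\leq M$ is at most $CL/J$ for $j\leq4M$, and at most $CM/j^2$ for $j>4M$. On $G$, the sum of $|v_j|$ over $kN<j\leq(k+1)N$ is at most $C\ve Nw_{kN}$. Hence
\begin{equation}
\sum_{J<n\leq M}|\mu_n|\leq Cb\,\ve NL/J .
\end{equation}
Since $\|(U-U_0)\phi_n\|\leq2$ for all $n$, Eq.~(\ref{dyn1}) gives
\begin{equation}
\|(U-U_0)Q_M\|_2^2\leq4J+C\left(bL+\frac{tb\,\ve NL}J+\frac{tb^3L^2}J\right)\leq CN^{5/6}L^2 .
\end{equation}
Together with (\ref{tail}), this shows that $\|\bP-\bP_0\|_2=o(\sqrt N)$ uniformly on $G$. Both matrices are contractions, so $\|\bP^\dag\bP-\bP_0^\dag\bP_0\|_1=o(N)$.

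On nonnegative matrices $X$, the function $\ln\det(\eta+X)$ is Lipschitz in trace norm with constant $1/\eta$. On $G$ we therefore have
\begin{equation}
F\leq\det(\eta+\bP^\dag\bP)\leq e^{o(N)/\eta}\det(\eta+\bP_0^\dag\bP_0).
\end{equation}
Outside $G$ we use $F\leq1$. Equations (\ref{m1}) and (\ref{bad}) then give
\begin{equation}
\langle F\rangle\leq Z(\Pi)\left[1+e^{o(N)/\eta+CN\sqrt\eta}\right].
\end{equation}
Letting $N\to\infty$ and then $\eta\to0$ proves $\ln\langle F\rangle\leq\ln Z(\Pi)+o(N)$.

\subsection{Lower bound on the averaged echo}

For the lower bound we keep only realizations in which the long-wavelength modes of the noise nearly vanish. This costs a factor $e^{-o(N)}$ in probability, and it makes $U$ close to diagonal in operator norm.

Again let $J=\lfloor N^{2/3}\rfloor$. A tilde marks quantities computed with $\sigma_j=0$ for $j\leq2J$. This change can only increase the $q_n$, so $\tilde Z:=\langle\tilde F_0\rangle\geq Z(\Pi)$.

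Weight the law of $(g_j)_{j>2J}$ with the density $\tilde F_0/\tilde Z$. Under the weighted law $\tilde\bP_0$ is almost surely invertible, and by (\ref{m2}) the mean of $\|\tilde\bP_0^{-1}\|_2^2$ is at most $N/q_*^2$. By (\ref{m3}), the weighted probability that $|g_j|>Lw_j$ for some $j>2J$ is at most
\begin{equation}
C\sum_je^{-L^2w_j^2/4}\leq CN^2e^{-L^2/8}\to0 .
\label{union}
\end{equation}
Hence the event
\begin{equation}
G'=\left\{\|\tilde\bP_0^{-1}\|\leq2\sqrt N/q_*\ \mbox{ and }\ |g_j|\leq Lw_j\mbox{ for all }j>2J\right\}
\end{equation}
has weighted probability at least $1/2$. In other words, $\langle\tilde F_0\mathbf 1_{G'}\rangle\geq\tilde Z/2$.

Let $G''$ be the event that $|g_j|\leq N^{-2}$ for all $j\leq2J$. It is independent of $\tilde F_0$ and $G'$, and its probability is at least $e^{-CJL}$. On $G'\cap G''$, Lemma 4(b) with $b=\ve L$ and Eq.~(\ref{kin}) give $\|\bP-\tilde\bP_0\|\leq CL^3/J$. The matrix $X=\tilde\bP_0^{-1}(\bP-\tilde\bP_0)$ then has norm at most $CL^3N^{-1/6}$, and
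\begin{equation}
F=\tilde F_0\,|\det(1+X)|^2\geq\tilde F_0\,(1-\|X\|)^{2N}\geq\tilde F_0\,e^{-CL^3N^{5/6}} .
\end{equation}
Averaging over $G'\cap G''$, we obtain
\begin{equation}
\langle F\rangle\geq\tfrac12\,e^{-CJL-CL^3N^{5/6}}\,Z(\Pi)=e^{-o(N)}Z(\Pi).
\end{equation}
All estimates are uniform in the range (\ref{range}). The two bounds and Eq.~(\ref{peres}) prove Eq.~(\ref{main}). Evaluating the integral (\ref{f}) at $\kappa=1/2$ gives Eq.~(\ref{half}), which completes the proof of Theorem 1. $\square$

\section{Fidelity for a single realization of the noise}
\label{secsingle}

\noindent{\em Proof of Theorem 2(a).} We may assume $\delta\leq1$. By the estimate (\ref{union}), now for the unweighted law, $|g_j|\leq Lw_j$ for all $j$ with probability tending to one. On this event we apply Lemma 4 with $b=\ve L$ and $J=\lfloor N^{\delta/2}\rfloor$.

On the levels $n\leq N^2$, both $U_0$ and $\tilde U_0$ differ from the identity by at most $CLN^{-\delta}$. Thus (\ref{dyn2}) bounds both $\|(U-1)Q_{N^2}\|$ and $\|(U-U_0)Q_{N^2}\|$ by $CL^3N^{-\delta/2}$. We use the latter bound for $n\leq J$. For $J<n\leq N^2$, Eq.~(\ref{dyn1}) gives $\|(U-U_0)\phi_n\|\leq CL^5/n$. Summing the squares and using (\ref{kin}), we find
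\begin{equation}
\|(U-1)\Pi\|\to0,\qquad\|(U-U_0)\Pi\|_2\to0 .
\end{equation}

Put $Y=(1-\Pi)U\Pi$ and $Y_0=(1-\Pi)U_0\Pi$. Then $F=\det(1-Y^\dag Y)$, with $\|Y\|\to0$ and $\|Y-Y_0\|_2\to0$. Hence
\begin{equation}
-\ln F=[1+o(1)]\,\|Y_0\|_2^2+o(1),\qquad
\|Y_0\|_2^2=\sum_{n,m}\Pi_{nm}^2\left[1-\cos(\omega_n-\omega_m)t\right].
\end{equation}
Since $\sum_m\Pi_{nm}^2=\Pi_{nn}$, the mean of the last sum is
\begin{equation}
\sum_{n\neq m}\Pi_{nm}^2(1-q_nq_m)=[1+o(1)]\,\ve^2t^2\sum_n\sigma_{2n}^2\,\Pi_{nn}(1-\Pi_{nn}).
\end{equation}
Equations (\ref{tail}) and (\ref{chi}) give $\sum_{n\leq M}|\Pi_{nn}-\kappa|+\sum_{n>M}\Pi_{nn}=O(L)$. The mean is therefore $[1+o(1)]\lambda t^2$.

The derivative of $\|Y_0\|_2^2$ with respect to $g_{2n}$ has root mean square at most $2\sqrt2\,\ve^2t^2\,\Pi_{nn}$. By the Gaussian Poincar\'e inequality, the variance of $\|Y_0\|_2^2$ is at most $8N\ve^4t^4$. This is $O(1/N)$ times the squared mean, and Chebyshev's inequality completes the proof. $\square$

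\medskip\noindent{\em Proof of Theorem 2(b).} Let $s=\ve^2t^2$ and $\beta>1$. Consider the noise obtained from white noise by multiplying the variances of the modes $j\leq2k_F$ by $\beta$. It has the form (\ref{noise}) with amplitude $\ve\sqrt\beta$, and with $\sigma=1$ on $[0,1]$ and $\sigma=\beta^{-1/2}$ elsewhere. Its probability density relative to white noise is
\begin{equation}
\rho=\prod_{j\leq2k_F}\beta^{-1/2}e^{(1-1/\beta)g_j^2/2}.
\end{equation}
Theorem 1 gives $\ln\langle F\rho\rangle=-Nf_\kappa(\beta s)+o(N)$. By the law of large numbers, $\ln\rho=-k_F(\ln\beta-1+1/\beta)+o(N)$ in probability. By Markov's inequality, $F\rho\leq N\langle F\rho\rangle$ with probability at least $1-1/N$. With probability tending to one we thus have
\begin{equation}
-\frac1N\ln F\geq f_\kappa(\beta s)-\frac1\kappa\left(\ln\beta-1+\frac1\beta\right)-o(1).
\end{equation}
The bracket is $O((\beta-1)^2)$, whereas $f_\kappa'(s)>0$. For $\beta$ close to $1$, the limit of the right side is strictly larger than $f_\kappa(s)$, which is the rate of $\langle F\rangle$. $\square$

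\section{Conclusion}

We have found the exact large-$N$ decay rate of the noise-averaged Loschmidt echo of a TG gas after a sudden expansion of its box. The result, Eq.~(\ref{main}), holds for the full dynamics at any fixed time and noise strength, and it depends only on the noise spectrum below $2k_F$. The Gaussian law of Ref.~\cite{LSB} is its short-time limit. In that limit the law holds for individual realizations, with the exponent (\ref{lambda}). When $\ve t$ is of order one, the average is carried by rare realizations and its rate departs from the Gaussian, approaching a finite limit at long times.

The limit $N\to\infty$ is taken here with $\ve$ and $\ve t$ bounded in the units of the box, and the closed form relies on the independence of the level shifts between hard walls. We have not determined the rate of a typical realization at $\ve t\sim1$, for which Theorem 2(b) gives only a bound. Smooth traps and finite Lieb-Liniger coupling also remain open.

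\end{document}
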